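\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6.3in,8.6in},centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}^N}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[]{Threshold solutions and convergence to ground states\\
for the Fujita equation on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $u_t=\Delta u+u^p$ on the hyperbolic space $\HH$, small data
are known to give global solutions and large data to give blow-up. We
determine what happens in between. If $p$ is Sobolev subcritical, every
nonnegative solution with datum in $C_0\cap L^r$, for some $r<\infty$, either
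blows up, or decays exponentially, or converges to one ground state with a
fixed centre. On each ray of data the last case occurs exactly once. Neither
symmetry nor finite energy is assumed. The result persists when a term
$\lambda u$ is added, if $\lambda$ is below the bottom of the $L^r$ spectrum
of $-\Delta$, $r\ge2$, and this bound cannot be raised. For compactly
supported data and $N\ge3$ we also prove convergence when $\lambda$ is the
bottom of the $L^2$ spectrum, the last value for which global solutions exist.
In that case there is no spectral gap and the ground state is not square
integrable. For $N=2$ we assume that $\lambda$ is in the range where the
ground state is known to be unique.
\end{abstract}

\maketitle

\section{Introduction}

We study the long-time behaviour of the solutions to
\begin{equation}\label{prob}
\begin{cases}
u_t=\Delta u+\lambda u+u^p&\text{in }\HH\times(0,T),\\
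u=u_0\ge0&\text{in }\HH\times\{0\},
\end{cases}
\end{equation}
where $\HH$ is the hyperbolic space of dimension $N\ge2$, $\lambda\in\R$ and
$1<p<p_S$. Here $p_S=\frac{N+2}{N-2}$ for $N\ge3$ and $p_S=\infty$ for $N=2$.
The position of $\lambda$ with respect to the numbers
\[
\Lambda:=\frac{(N-1)^2}{4},\qquad
\Lambda_r:=\frac{4(r-1)}{r^2}\,\Lambda\quad(2\le r<\infty),\qquad
\Lambda_\infty:=0
\]
will be decisive. They are the bottoms of the $L^2$ and $L^r$ spectra of
$-\Delta$.

In the Euclidean setting the subject goes back to Fujita \cite{F}, and the
transition from decay to blow-up has been studied in detail. We recall two
facts, both for subcritical $p$.
\begin{enumerate}[a)]
\item In a bounded domain with Dirichlet conditions, a ray of nonnegative data
contains one threshold datum. Its solution is global and approaches the set of
positive steady states; see \cite{Li,NST,QS}.
\item In $\R^N$ with $\lambda<0$, global solutions with compactly supported
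data converge to zero or to a ground state \cite{CPE,FP}. More general
equations are treated in \cite{BJP,FoP,P2}, and more general data in \cite{R}.
\end{enumerate}

On $\HH$ the known results concern the two ends of a ray. Bandle, Pozio and
Tesei \cite{BPT} proved that for $\lambda=0$ small data give global solutions,
whatever $p>1$ is. Grillo, Meglioli and Punzo \cite{GMP} proved, on a larger
class of manifolds and for general reactions, that small data give global
solutions if $\lambda<\Lambda$ and that every nontrivial solution blows up if
$\lambda>\Lambda$. They also discuss blow-up for large data. Further criteria
for the existence of small global solutions are in \cite{WY,GKM,MP,CFL}. The
stationary problem was solved by Mancini and Sandeep \cite{MS}: for
$\lambda\le\Lambda$ there is a positive solution of finite energy, the
\emph{ground state}, and apart from a range of $\lambda$ left open for $N=2$
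it is unique up to isometries. Long-time results for reactions of
Fisher--KPP type can be found in \cite{MPT,GGQ}. As far as we know, the
behaviour of the global solutions of \eqref{prob} with general data, and of
threshold solutions in particular, has not been determined, even for
$\lambda=0$.

\medskip

Our purpose is to settle this question. In Theorem \ref{t1} we assume that
\begin{itemize}
\item $u_0$ is continuous, vanishes at infinity and belongs to $L^r(\HH)$,
where $2\le r\le\infty$ and $\lambda<\Lambda_r$.
\end{itemize}
We prove that \emph{a global solution either decays exponentially or converges
to one ground state}. In particular it cannot split into several bumps, nor
drift, however slowly. The conclusion is false if
$\Lambda_r<\lambda<\Lambda$.

\medskip

In Theorem \ref{t2} we assume instead that
\begin{itemize}
\item $u_0$ is continuous with compact support, $N\ge3$ and $\lambda=\Lambda$.
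\end{itemize}
We prove that \emph{a global solution again converges to zero or to one ground
state}. In both situations \emph{each ray of data contains exactly one datum
that leads to a ground state} (Theorem \ref{t3}). Together with \cite{GMP},
this describes all solutions with compactly supported data, for all
$\lambda\in\R$, when $N\ge3$.

\medskip

Let us comment on the difficulties. The data in Theorem \ref{t1} may have
infinite energy, and their tails prevent the usual reflection argument from
starting. We subtract a small solution that carries the tail. We then prove
that a hyperplane which has all the bumps of the solution on one side at a
late time is never crossed by them. This one statement gives both compactness
of the orbit and convergence of the centre, with no use of nondegeneracy of the
ground state or of a {\L}ojasiewicz inequality. It rests on the principle that
the negative part of a reflected difference decays faster than its positive
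part, which we take from Pol\'a\v cik's work on asymptotic symmetry \cite{P1}.

For $\lambda=\Lambda$ we have no such difference of rates, as the heat kernel
bounds give $t^{-3/2}$ for both parts. We localize the solution by combining
reflections with the heat kernel and Jensen estimate of \cite{GMP}. Then we
compare the \emph{amounts} of positive and negative source accumulated in the
past, as seen from a time selected by the rising sun argument.

\medskip

Section \ref{prel} contains the background material and Section \ref{stat} the
statements. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections
\ref{below}, \ref{at} and \ref{thr}. In Section \ref{opt} we show that the
bounds on $\lambda$ and $p$ cannot be raised.

\section{Preliminaries}\label{prel}

We fix $o\in\HH$, denote by $d$ the distance, and write $|x|=d(o,x)$,
$B_R=B_R(o)$ and $\rho=(N-1)/2$, so that $\Lambda=\rho^2$. The symbol $\asymp$
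denotes two-sided bounds with positive constants, and $w^-=\max\{-w,0\}$.

\subsection{Heat semigroup on $\HH$}
The heat kernel has total mass one and has the form $g_N(d(x,y),t)$. By
\cite{DM},
\begin{gather}
g_N(s,t)\asymp t^{-\frac N2}(1+s)(1+s+t)^{\frac{N-3}2}
e^{-\Lambda t-\rho s-\frac{s^2}{4t}},\label{DM}\\
-\partial_sg_N(s,t)=2\pi e^{Nt}\sinh s\;g_{N+2}(s,t).\label{rec}
\end{gather}
Let $\varphi_0$ be the radial solution of $-\Delta\varphi_0=\Lambda\varphi_0$
with $\varphi_0(0)=1$. It satisfies $\varphi_0(s)\asymp(1+s)e^{-\rho s}$, and
the mean of $\varphi_0(d(x,\cdot))$ over $\partial B_s$ is
$\varphi_0(|x|)\varphi_0(s)$.

For $r\in[2,\infty]$ let $Y=C_0(\HH)\cap L^r(\HH)$, with norm
$\|f\|_Y=\|f\|_\infty+\|f\|_r$. Then
\begin{equation}\label{semi}
\|e^{t\Delta}f\|_Y\le C_0\,e^{-\Lambda_rt}\|f\|_Y\qquad(t\ge0).
\end{equation}
Indeed, for $r<\infty$ a nonnegative solution $v$ of the heat equation satisfies
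\[
\frac d{dt}\int v^r=-\frac{4(r-1)}r\int|\nabla v^{r/2}|^2
\le-r\Lambda_r\int v^r,
\]
while $e^{\Delta}$ maps $L^r$ into $L^\infty$ and $e^{t\Delta}$ is a
contraction on $L^\infty$.

\subsection{Solutions and a priori bounds}
For $0\le u_0\in Y$, problem \eqref{prob} has a unique maximal mild solution
$u\in C([0,T);Y)$. It is classical for $t>0$, depends continuously on $u_0$ and
obeys the comparison principle. If $T<\infty$ then $\|u(t)\|_\infty\to\infty$
as $t\to T$, and $u$ \emph{blows up}. Otherwise $u$ is \emph{global}.

The following estimate is \cite[Lemma 4.2]{GMP}, in the uniform form that we need.

\begin{lemma}\label{jensen}
There is $C=C(p,\lambda)$ such that every global solution satisfies
\[
e^{\tau\Delta}u(t)\le Ce^{-\lambda\tau}\quad\text{in }\HH,
\qquad\text{for all }t\ge0,\ \tau\ge1.
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=(e^{(\tau-s)\Delta}u(t+s))(x)$ for $s\in[0,\tau]$. By Jensen's
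inequality, $\Phi'\ge\lambda\Phi+\Phi^p$. Large solutions of this inequality
blow up in time less than one, so $\Phi(\tau-1)\le C(p,\lambda)$. Moreover
$\Phi(\tau-1)\ge e^{\lambda(\tau-1)}\Phi(0)$.
\end{proof}

\begin{lemma}\label{univ}
There is $C=C(N,p,\lambda)$ such that every solution satisfies
\[
\|u(t)\|_\infty\le C\big(1+t^{-\frac1{p-1}}+(T-t)^{-\frac1{p-1}}\big),
\qquad 0<t<T\le\infty .
\]
In particular, global solutions are bounded.
\end{lemma}

\begin{proof}
We follow \cite{PQS2}. If the bound fails, apply the doubling lemma
\cite[Lemma 5.1]{PQS1} to $u^{(p-1)/2}$, with the distance
$d(x,y)+|t-s|^{1/2}$. This gives solutions $u_k$ and points $(x_k,t_k)$ such
that $M_k:=u_k(x_k,t_k)^{(p-1)/2}\to\infty$, and such that $u_k$ is defined
and $u_k^{(p-1)/2}\le2M_k$ within distance $k/M_k$ of $(x_k,t_k)$. Consider
\[
M_k^{-\frac2{p-1}}u_k\big(\exp_{x_k}(y/M_k),\,t_k+s/M_k^2\big).
\]
The rescaled metrics converge locally smoothly to the Euclidean one, and
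$\lambda/M_k^2\to0$. So a subsequence converges to a bounded nonnegative
solution of $v_s=\Delta v+v^p$ in $\R^N\times\R$ with $v(0,0)=1$. For
$1<p<p_S$ no such solution exists, by Quittner's theorem \cite{Q}.
\end{proof}

\subsection{Ground states}\label{gs}
For $\lambda\le\Lambda$ let $Q(v)=\int(|\nabla v|^2-\lambda v^2)$, and let
$\mathcal H$ be the completion of $C_c^\infty(\HH)$ in the norm $Q^{1/2}$. It
equals $H^1(\HH)$ if $\lambda<\Lambda$. A \emph{ground state} is a positive
solution in $\mathcal H$ of
\begin{equation}\label{ell}
-\Delta V-\lambda V=V^p\quad\text{in }\HH.
\end{equation}
We use the following results of \cite{MS}. For $1<p<p_S$ and
$\lambda\le\Lambda$, the space $\mathcal H$ embeds in $L^{p+1}$, ground states
exist, and each is radial about some point. They are unique up to isometries if
\begin{equation}\label{uniq}
N\ge3,\qquad\text{or}\qquad N=2\ \text{ and }\ \lambda<\frac{2(p+1)}{(p+3)^2}.
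\end{equation}
Under \eqref{uniq} the ground states are thus the functions
$U_z=U(d(\cdot,z))$, $z\in\HH$, for one profile $U$.

We have $U'<0$ on $(0,\infty)$, and hence $U(s)\to0$ as $s\to\infty$. For
$\lambda\ge0$ this holds because $U$ is strictly superharmonic. For $\lambda<0$,
the function $\frac12U'^2+\frac\lambda2U^2+\frac1{p+1}U^{p+1}$ is
nonincreasing, integrable and not eventually constant, so it is positive. At a
critical point this gives $\lambda U+U^p>0$, that is $U''<0$. Hence $s=0$ is
the only critical point.

\subsection{Reflections}
Let $H$ be an open half-space, bounded by a totally geodesic hypersurface. Let
$\sigma$ be the reflection across $\partial H$ and $\ell(x)=d(x,\partial H)$.
For a solution $u$ we set
\[
w(x,t)=u(\sigma x,t)-u(x,t),\qquad x\in\overline H .
\]
Then $w=0$ on $\partial H$ and
\begin{equation}\label{w}
w_t=\Delta w+(\lambda+c)w,\qquad
c=p\int_0^1\big(s\,u\circ\sigma+(1-s)u\big)^{p-1}ds .
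\end{equation}
We extend $w^-$ by zero outside $H$. We extend $w/\ell$ continuously to
$\partial H$ by the inner normal derivative of $w$. Local $C^1$ convergence of
$w$ then implies locally uniform convergence of $w/\ell$. Since $U'<0$,
\begin{equation}\label{hopf}
\frac{U_z\circ\sigma-U_z}{\ell}>0\quad\text{on }\overline H,
\qquad\text{whenever }z\notin\overline H .
\end{equation}

\section{Statements of main results}\label{stat}

We begin with the case in which the linear part decays exponentially.

\begin{theorem}\label{t1}
Let $1<p<p_S$, $2\le r\le\infty$ and $\lambda<\Lambda_r$, and assume
\eqref{uniq}. Let $0\le u_0\in Y$. Then the solution of \eqref{prob} satisfies
exactly one of the following:
\begin{enumerate}[\rm(i)]
\item $u$ blows up in finite time;
\item $u$ is global and $\|u(t)\|_Y\to0$ exponentially fast;
\item $u$ is global and there is $z\in\HH$ such that $\|u(t)-U_z\|_Y\to0$ as
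$t\to\infty$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t2}
Let $N\ge3$, $1<p<p_S$ and $\lambda=\Lambda$. Let $0\le u_0\in C_c(\HH)$. If
the solution of \eqref{prob} is global, then as $t\to\infty$ it converges
uniformly in $\HH$, either to $0$ or to $U_z$ for some $z\in\HH$.
\end{theorem}

\begin{theorem}\label{t3}
Under the assumptions of Theorem \ref{t1} or of Theorem \ref{t2}, let
$u_0\not\equiv0$ and let $u_\kappa$ be the solution with datum $\kappa u_0$.
There is $\kappa^*\in(0,\infty)$ such that $u_\kappa$ tends to $0$ for
$\kappa<\kappa^*$, converges to a ground state for $\kappa=\kappa^*$, and
blows up for $\kappa>\kappa^*$.
\end{theorem}

For the equation considered in \cite{BPT} we obtain the following.

\begin{corollary}
Let $N\ge2$, $\lambda=0$ and $1<p<p_S$. The conclusions of Theorems \ref{t1}
and \ref{t3} hold for every nontrivial $0\le u_0\in C_0(\HH)$ that belongs to
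$L^r(\HH)$ for some $r\in[2,\infty)$.
\end{corollary}

\begin{remark}
Condition \eqref{uniq} serves only to quote the uniqueness of the ground
state. We do not treat the remaining values of $\lambda$ for $N=2$, nor
general data in $Y$ when $\lambda=\Lambda_r$.
\end{remark}

\section{Convergence below the bottom of the spectrum}\label{below}

In this section the assumptions of Theorem \ref{t1} hold. We set
\[
\delta=\frac{\Lambda_r-\lambda}3,\qquad \eta=(\delta/p)^{\frac1{p-1}},\qquad
S_t=e^{(\lambda+\delta)t}e^{t\Delta}.
\]
By \eqref{semi}, $\|S_tf\|_Y\le C_0e^{-2\delta t}\|f\|_Y$. As long as
$u\le\eta$ we have $u(t)\le S_tu_0$. Therefore
\begin{equation}\label{small}
\|u_0\|_Y<\eta/C_0\quad\Longrightarrow\quad u\text{ is global and }
\|u(t)\|_Y\le C_0e^{-2\delta t}\|u_0\|_Y .
\end{equation}
From $(\Lambda-\lambda)\int U_z^2\le Q(U_z)=\int U_z^{p+1}$ we get
$U(0)^{p-1}\ge3\delta$, so $U(0)>\eta$. We define $R_0>0$ by $U(R_0)=\eta$ and
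put $R_1=R_0+1$.

\subsection{Two main lemmas}
The first lemma describes the solution at late times near any point. Its proof
is a perturbation of Levine's concavity argument \cite{Le}.

\begin{lemma}\label{limits}
Let $u$ be a bounded global solution, let $t_k\to\infty$, and let $\iota_k$ be
isometries of $\HH$. Along a subsequence, $u(\iota_kx,t_k+t)$ converges in
$C^{2,1}_{\rm loc}(\HH\times\R)$ to a nonnegative solution $V\in H^1(\HH)$ of
\eqref{ell}, independent of $t$. Thus $V=0$ or $V=U_z$ for some $z$.
\end{lemma}

\begin{proof}
After a time shift, $u_0\in C^2$. Choose $\chi\in C_c^\infty$ with
$0\le\chi\le1$ and $\|(1-\chi)u_0\|_Y<\eta/C_0$. Let $a$ be the solution with
datum $(1-\chi)u_0$, and let $v=u-a\ge0$. Then
\[
v_t=\Delta v+\lambda v+v^p+f,\qquad
f=p\int_0^v\big[(a+s)^{p-1}-s^{p-1}\big]\,ds .
\]
Since $u$ is bounded, $0\le f\le Ca^{\min\{1,p-1\}}v\le\varepsilon(t)v$, where
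$\varepsilon(t)$ decays exponentially by \eqref{small}. The function $v$ solves
a linear heat equation with bounded potential and datum $\chi u_0\in H^1$.
Hence $v\in C([0,\infty);H^1)$ and $v_t\in L^2_{\rm loc}([0,\infty);L^2)$. Set
\[
y=\int v^2,\qquad E=\frac12Q(v)-\frac1{p+1}\int v^{p+1},\qquad
W=\theta y-E,\qquad\theta=\frac{(p-1)(\Lambda-\lambda)}{2p+3}.
\]
Using $Q(v)\ge(\Lambda-\lambda)y$, we find for a.e.\ $t$
\begin{align}
E'&=-\|v_t\|_2^2+\int fv_t,\label{E}\\
y'&=(p-1)Q(v)-2(p+1)E+2\int fv\ \ge\ 2(p+1)W+\theta y.\label{y}
\end{align}
Let $\nu=\frac{p-1}{2(p+1)}$, and take $\bar t$ such that
$\varepsilon^2\le4\nu\theta^2$ for $t\ge\bar t$. We claim that $W\le0$ on
$[\bar t,\infty)$. At times $t\ge\bar t$ with $W>0$ we have $y>0$ and
$y'\ge\theta y$. Hence \eqref{E} and \eqref{y} give
\[
W'\ge\theta y'-\frac{\varepsilon^2}{4\nu}\,y+(1-\nu)\|v_t\|_2^2
\ge(1-\nu)\frac{(y')^2}{4y}\ge\frac{p+3}4\,\frac{y'}y\,W .
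\]
So if $W$ is positive at one such time, it stays positive, and
$Wy^{-(p+3)/4}$ is nondecreasing from then on. By \eqref{y},
$y'\ge c\,y^{(p+3)/4}$ with $c>0$, and $y$ blows up in finite time. This
contradiction proves the claim.

Thus $0\le\theta y\le E$ for $t\ge\bar t$, and \eqref{E} yields
\[
E'\le-\frac12\|v_t\|_2^2+\frac{\varepsilon^2}{2\theta}E .
\]
Hence $E$ and $y$ are bounded and $\int_0^\infty\|v_t\|_2^2\,dt<\infty$. Since
$\int v^{p+1}\le Cy$, the function $v(t)$ is bounded in $H^1$. Parabolic
estimates give a convergent subsequence as in the statement. As $a(t)\to0$
uniformly, the limit is independent of $t$ and belongs to $H^1$. By the strong
maximum principle it is zero or positive.
\end{proof}

Given a half-space $H$, $t>0$ and $b>0$, we say that $\mathcal P(t,b)$ holds if
\[
\ell(x)<R_1\quad\text{and}\quad\frac w\ell(x,t)>b\qquad
\text{for every }x\in\overline H\text{ with }u(x,t)\ge\eta .
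\]
The second lemma says that the bumps of $u$ cannot enter $H$.

\begin{lemma}\label{nocross}
Let $u$ be a global solution. There is $k\in\mathbb N$ with the following
property. Let $H$ be any half-space, $t_0\ge k$ and $0<b\le1/k$. Suppose that
$\mathcal P(t,b)$ holds for $t_0\le t\le t_0+k$, and that
$\|w^-(t_0)\|_Y\le b/k$. Then $\mathcal P\big(t,be^{-\delta(t-t_0)}\big)$ holds
for all $t\ge t_0$.
\end{lemma}

\begin{proof}
Suppose that for each $k$ the statement fails for some $H_k$, $t_{0,k}$, $b_k$.
Put $\beta_k(t)=b_ke^{-\delta(t-t_{0,k})}$. Since $u\in C([0,\infty);C_0)$, the
set of times at which $\mathcal P(t,\beta_k(t))$ fails is closed. So there is a
first such time $t_k>t_{0,k}+k$, and a point $x_k\in\overline{H_k}$ with
$u(x_k,t_k)\ge\eta$ at which it fails.

\smallskip\noindent\emph{Step 1: the negative part.}
Let $t_{0,k}\le t<t_k$. Where $w<0$ we have $u\circ\sigma<u<\eta$, so that
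$c\le\delta$ in \eqref{w}. The maximum principle gives
$w(t)+S_{t-t_{0,k}}w^-(t_{0,k})\ge0$ in $H_k$. Hence
\begin{equation}\label{neg}
\|w^-(t)\|_\infty\le\frac{C_0}k\,\beta_k(t),\qquad t_{0,k}\le t\le t_k .
\end{equation}

\noindent\emph{Step 2: the limiting bump is centred on the boundary.}
Apply Lemma \ref{limits} with isometries sending $o$ to $x_k$. Along a
subsequence we find points $z_k$ with $d(z_k,x_k)\le R_0$ and
$u(z_k,t_k-1)\to U(0)>\eta$. Since $\mathcal P$ holds at time $t_k-1$, either
$z_k\notin\overline{H_k}$ or $d(z_k,\partial H_k)<R_1$. In both cases
$d(x_k,\partial H_k)\le R_0+R_1$.

We may therefore apply isometries that send all the $H_k$ to one half-space
$H$, and the $x_k$ to a bounded sequence. We also move $t_k$ to time $0$, and
call the resulting functions $u_k$, $w_k$, $c_k$. Along a subsequence,
$x_k\to\bar x\in\overline H$ and $u_k\to U_z$ in $C^{2,1}_{\rm loc}$, with
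$d(z,\bar x)\le R_0$.

If $z\in H$, then $u_k(z,-1)>\eta$ and $w_k(z,-1)<0$ for large $k$, which
contradicts $\mathcal P$. So $z\notin H$, and $\ell(\bar x)\le R_0<R_1$. It is
then the second inequality in $\mathcal P$ that fails at $x_k$. With
$\widetilde w_k=w_k/\beta_k(t_k)$, this reads
\begin{equation}\label{fail}
\frac{\widetilde w_k}{\ell}(x_k,0)\le1 .
\end{equation}
Since $\beta_k(t_k)\to0$, \eqref{fail} and \eqref{hopf} exclude
$z\notin\overline H$. Hence $z\in\partial H$, and $c_k\to pU_z^{p-1}$ locally
uniformly.

\smallskip\noindent\emph{Step 3: the positive part decays slowly.}
Let $\mathcal L=-\Delta-\lambda-pU_z^{p-1}$. Take polar coordinates about $z$,
with radius $s$ and with $\vartheta$ the angle from the inner normal to $H$.
The function $\phi=-U'(s)\cos\vartheta$ is a derivative of $U_z$ with respect
to $z$. It solves $\mathcal L\phi=0$, vanishes on $\partial H$ and belongs to
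$L^2$. For $\chi\in C_c^\infty(\HH)$,
\[
\int_H\chi\phi\,\mathcal L(\chi\phi)=\int_H\phi^2|\nabla\chi|^2 .
\]
Letting $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$, we find a smooth
bounded domain $\Omega$ with $H\cap B_{R_1+1}(z)\subset\Omega\subset H$ in which
the first Dirichlet eigenvalue $\mu$ of $\mathcal L$ satisfies $\mu<\delta$.

Fix a nonzero $\omega_0\in C_c^\infty(H\cap B_{R_0/2}(z))$ with
$0\le\omega_0\le\ell$. Let $e^{-\tau\mathcal L}$ be the Dirichlet semigroup in
$\Omega$. As $\tau\to\infty$, $e^{\mu\tau}e^{-\tau\mathcal L}\omega_0$
converges in $C^1(\overline\Omega)$ to a positive first eigenfunction. By
Hopf's lemma we can fix $\tau$ so large that
\begin{equation}\label{three}
e^{\delta\tau}e^{-\tau\mathcal L}\omega_0\ge3\ell\quad\text{in }H\cap B_{R_1}(z).
\end{equation}
Let $\omega_k$ and $\zeta_k$ solve the linear equation \eqref{w}, with
coefficient $c_k$, in $\Omega\times(-\tau,0]$. For $\omega_k$ we take initial
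value $\omega_0$ and zero lateral values. For $\zeta_k$ we take the values
$\widetilde w_k^-$ on the whole parabolic boundary. For large $k$ we have
$u_k(\cdot,-\tau)>\eta$ on the support of $\omega_0$. There $\mathcal P$ gives
$\widetilde w_k(\cdot,-\tau)\ge e^{\delta\tau}\ell$. By comparison,
\[
\widetilde w_k+\zeta_k\ge e^{\delta\tau}\omega_k\quad\text{in }\Omega\times(-\tau,0].
\]
Now $\omega_k(\cdot,0)\to e^{-\tau\mathcal L}\omega_0$ in
$C^1(\overline\Omega)$. By \eqref{neg}, $\zeta_k\to0$ uniformly. As $\zeta_k$
vanishes on $\partial H\cap B_{R_1+1}(z)$, boundary gradient estimates give
$\zeta_k(\cdot,0)/\ell\to0$ uniformly in $H\cap B_{R_1}(z)$. So by
\eqref{three}, $\widetilde w_k(\cdot,0)\ge2\ell$ in this set for large $k$.
This contradicts \eqref{fail}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Let $u$ be global. By Lemma \ref{univ}, $u\le K$ for some $K$. Let $k$ be given
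by Lemma \ref{nocross}.

We first show that the set where $u\ge\eta$ stays bounded. Choose $R$ so large
that $u<\eta$ outside $B_R$ for $k\le t\le2k$, and
\[
\|u(k)\|_{L^\infty(\HH\setminus B_R)}+\|u(k)\|_{L^r(\HH\setminus B_R)}\le k^{-2}.
\]
Since $w^-\le u$, Lemma \ref{nocross} applies, with $t_0=k$ and $b=1/k$, to
every half-space whose closure does not meet $B_R$. Each point outside
$B:=B_{R+R_1+1}$ lies in such a half-space, at distance at least $R_1$ from its
boundary. Hence
\begin{equation}\label{conf}
u(x,t)<\eta\qquad\text{for }x\notin B,\ t\ge k .
\end{equation}
Take $0\le\chi\in C_c(\HH)$ with $\chi=1$ on $B$. Then
$u^p\le\delta u+K^p\chi$ for $t\ge k$, so
\[
u(t)\le S_{t-k}u(k)+K^p\int_0^\infty S_s\chi\,ds .
\]
The first term tends to zero in $Y$ and the second is a fixed element of $Y$.
With Lemma \ref{limits}, this shows that every sequence $t_j\to\infty$ has a
subsequence along which $u(t_j)$ converges in $Y$, to $0$ or to a ground state.
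If $0$ is such a limit, then (ii) holds by \eqref{small}.

Otherwise all limits are ground states. Suppose that $U_z$ and $U_{z'}$ are two
of them, with $z\ne z'$, and let $u(t_j)\to U_z$. Let $H$ be the set of points
closer to $z'$ than to $z$. By Lemma \ref{limits}, $u(t_j+t)\to U_z$ in
$C^1_{\rm loc}$, uniformly for $0\le t\le k$. By \eqref{conf}, for large $j$ the
set where $u(t_j+t)\ge\eta$ is then contained in $B_{R_1}(z)$. So
\eqref{hopf} provides $b\in(0,1/k]$, independent of $j$, such that
$\mathcal P(t,b)$ holds on $[t_j,t_j+k]$ for large $j$. Also
$\|w^-(t_j)\|_Y\to0$. By Lemma \ref{nocross}, for all large $t$,
\[
u(z',t)\ge\eta\quad\Longrightarrow\quad u(z,t)>u(z',t).
\]
This is false along a sequence on which $u\to U_{z'}$. The limit is therefore
unique, and (iii) holds. \qed

\section{Convergence at the bottom of the spectrum}\label{at}

In this section the assumptions of Theorem \ref{t2} hold. We fix
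$m\in(\rho,p\rho)$ and write
\[
\Theta(x)=(\cosh|x|)^{-m},\qquad
\psi(x)=\frac{m(m+1)}{\rho(\rho+1)}(\cosh|x|)^{-\rho}-\Theta(x).
\]
For every $j>0$ one has
\[
(-\Delta-\Lambda)(\cosh|x|)^{-j}
=-(j-\rho)^2(\cosh|x|)^{-j}+j(j+1)(\cosh|x|)^{-j-2}.
\]
Consequently
\begin{equation}\label{psi}
\psi\asymp e^{-\rho|x|},\qquad(-\Delta-\Lambda)\psi\ge(m-\rho)^2\,\Theta .
\end{equation}

\subsection{Localization and kernel estimates}

\begin{lemma}\label{loc}
Let $u$ be a global solution. There is $C$ such that
\begin{equation}\label{decay}
u(x,t)\le Ce^{-\rho|x|}\qquad\text{for all }x\in\HH,\ t\ge0 .
\end{equation}
Every sequence $t_j\to\infty$ has a subsequence along which $u(t_j)$ converges
uniformly, to $0$ or to a ground state.
\end{lemma}

\begin{proof}
We begin with the reflection argument of \cite{J}. Let $u_0$ be supported in
$B_{R_2}$, and let $R:=|x|-2R_2\ge2$ and $y\in B_R$. The half-space of points
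closer to $x$ than to $y$ does not meet $B_{R_2}$. So $w\ge0$ there at $t=0$,
and hence at all times. That is, $u(y,t)\ge u(x,t)$. Lemma \ref{jensen}, used
at $o$ with $\tau=R^2$, now gives
\[
u(x,t)\;e^{\Lambda R^2}\int_{B_R}g_N(|y|,R^2)\,dy\le C .
\]
By \eqref{DM}, the shell $R-1<|y|<R$ contributes at least $cR^{-2}e^{\rho R}$
to the factor multiplying $u(x,t)$. Since $u$ is also bounded, we get
$u\le C(1+|x|)^2e^{-\rho|x|}$. Hence $u^p\le C\Theta$. By \eqref{psi} and
linear comparison, $u\le C\psi$. This is \eqref{decay}.

We have $u(t)\in H^1$ for $t>0$. The argument following \eqref{y} applies with
$v=u$, $f=0$ and $\varepsilon=\theta=0$, and shows that $E\ge0$. By \eqref{E},
$\int_1^\infty\|u_t\|_2^2\,dt<\infty$. With \eqref{decay} and parabolic
estimates, a subsequence of $u(t_j)$ converges uniformly to a solution $V$ of
\eqref{ell} with $0\le V\le Ce^{-\rho|x|}$.

It remains to check that $V\in\mathcal H$. For $\chi\in C_c^\infty$ we have
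$Q(\chi V)=\int\chi^2V^{p+1}+\int V^2|\nabla\chi|^2$. Let $0\le\chi_i\le1$ equal
$1$ on $B_i$ and $0$ outside $B_{2i}$, with $|\nabla\chi_i|\le2/i$. Then
$\int V^2|\nabla\chi_i|^2\le C/i$, and $V\in L^{p+1}$. Taking
$\chi=\chi_i-\chi_{i'}$ shows that $(\chi_iV)$ is a Cauchy sequence in
$\mathcal H$.
\end{proof}

Let $P_t=e^{\Lambda t}e^{t\Delta}$. For a half-space $H$, let $P^H_t$ be the
operator on $H$ with the nonnegative kernel
$e^{\Lambda t}[g_N(d(x,y),t)-g_N(d(\sigma x,y),t)]$. Set
\[
k(t)=t^{-1/2}(1+t)^{-1}.
\]
This function is decreasing and integrable, and $k(t/2)\le2^{3/2}k(t)$.
Splitting the integral at $t/2$ therefore gives
\begin{equation}\label{conv}
\int_0^tk(t-s)k(s)\,ds\le C_1k(t).
\end{equation}

\begin{lemma}\label{kernel}
There is $C$, independent of $H$, such that
\[
P^H_t\Theta(x)\le Ck(t)\min\{\varphi_0(|x|),\ell(x)\}\qquad(x\in H,\ t>0).
\]
If $\partial H$ meets $B_R$, then for $x,y\in H\cap B_R$ and $t\ge1$ the kernel
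of $P_t^H$ is at least $c\,k(t)\ell(x)\ell(y)$, with $c=c(N,R)>0$.
\end{lemma}

\begin{proof}
We claim that $P_t\Theta\le C(1+t)^{-3/2}\varphi_0$. For $t\le1$ this follows
from $\Theta\le C\varphi_0$ and $P_t\varphi_0=\varphi_0$. For $t\ge1$, by
\eqref{DM} the kernel of $P_t$ is at most $Ct^{-3/2}\varphi_0(d(x,y))$.
Averaging over spheres gives
$P_t\Theta\le Ct^{-3/2}\varphi_0\int\Theta\varphi_0$, and the integral is finite
because $m>\rho$.

The function $G=P_t(\Theta\mathbf 1_H)$ obeys the same bound. Interior
estimates on cylinders of radius $\frac12\min\{1,\sqrt t\}$ then give
$|\nabla G|\le Ck(t)$. Since $P_t^H\Theta=G-G\circ\sigma$, the upper bound follows.

By \eqref{DM} and \eqref{rec}, $-e^{\Lambda t}\,\partial g_N/\partial(\cosh s)\ge
ct^{-3/2}$ for $t\ge1$ and bounded $s$. The lower bound follows from the identity
\[
\cosh d(\sigma x,y)-\cosh d(x,y)=2\sinh\ell(x)\sinh\ell(y).\qedhere
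\]
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
By Lemma \ref{loc}, the continuous function $\|u(t)\|_\infty$ can accumulate
only at $0$ and $U(0)$. So it converges to one of them, and we may assume that
the limit is $U(0)$. The limits of $u(t)$ then form a set $\{U_z:z\in Z\}$, and
$Z$ is compact by \eqref{decay}. There are $z(t)\in Z$ with
$\|u(t)-U_{z(t)}\|_\infty\to0$. Suppose, for a contradiction, that $Z$ has
diameter $D>0$, attained at $z_0,z_1\in Z$.

\smallskip\noindent\emph{Step 1: choice of the half-space.}
Let $A_i=\{t:u(z_i,t)\le U(D/3)\}$ for $i=0,1$. Every large $t$ belongs to
$A_0\cup A_1$. So we may assume that
\begin{equation}\label{dens}
\limsup_{t\to\infty}t^{-1}|A_0\cap[0,t]|\ge\tfrac12 .
\end{equation}
For $0\le\epsilon\le D/2$, consider the hyperplane that meets the segment
$[z_0,z_1]$ orthogonally at distance $\epsilon$ from $z_0$. Let $H_\epsilon$ be
its side that does not contain $z_1$. Then $H_0\subset H_\epsilon$, and
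$z_0\in H_\epsilon$ for $\epsilon>0$. Since $Z\subset\overline{B_D(z_1)}$, we
have $Z\cap\overline{H_0}=\{z_0\}$. For $H=H_\epsilon$ set
\[
h=u^p\circ\sigma-u^p,\qquad n(t)=\sup_H\frac{h^-(\cdot,t)}\Theta .
\]
By \eqref{decay}, $h^-/\Theta\le Ce^{-(p\rho-m)|x|}$. So $n$ is bounded, and
distant points contribute uniformly little to it. On bounded sets,
$(U_z^p\circ\sigma-U_z^p)^-$ tends to $0$ in $H_\epsilon$ as $\epsilon\to0$,
uniformly in $z\in Z$, because it vanishes for $\epsilon=0$. Hence
\begin{equation}\label{nsmall}
\lim_{\epsilon\to0}\ \limsup_{t\to\infty}\,n(t)=0 .
\end{equation}
For large $t\in A_0$ the point $z(t)$ lies in $Z\setminus B_{D/4}(z_0)$, a
compact set disjoint from $\overline{H_0}$. Fix a closed ball $B'\subset H_0$.
By \eqref{hopf} there are $c_0,\epsilon_0>0$ and a set $A$, obtained from $A_0$
by removing a bounded part, such that
\begin{equation}\label{source}
h\ge c_0\quad\text{in }B'\times A,\qquad\text{for all }\epsilon\le\epsilon_0 .
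\end{equation}

\noindent\emph{Step 2: three inequalities.}
The constants in this step do not depend on $\epsilon\in(0,\epsilon_0]$. Let
$R$ be such that $Z\cup B'\subset B_R$, and put
\[
I(t)=k(t)+\int_0^tk(t-s)n(s)\,ds .
\]
We have $w(t)=P_t^Hw(0)+\int_0^tP^H_{t-s}h(s)\,ds$ and
$w^-(0)\le u_0\le C\Theta$. Lemma \ref{kernel} and \eqref{source} give
\begin{align}
w^-(t)&\le C\varphi_0\,I(t)&&\text{in }H,\label{i1}\\
w(t)&\ge\ell\Big(c_R\int_{A\cap[0,t-1]}k(t-s)\,ds-C_2I(t)\Big)
&&\text{in }H\cap B_R.\label{i2}
\end{align}
Moreover $h^-\le pu^{p-1}w^-$. So \eqref{decay} and \eqref{i1} show that
\begin{equation}\label{i3}
w(t)\ge0\text{ in }H\cap B_R\quad\Longrightarrow\quad n(t)\le\gamma_RI(t),
\end{equation}
where $\gamma_R=C\sup_{s\ge R}(1+s)e^{-(p\rho-m)s}$. We fix $R$ so large that
$C_1\gamma_R\le\frac12$.

\smallskip\noindent\emph{Step 3: choice of the starting time.}
By \eqref{dens}, the continuous function $|A\cap[0,t]|-t/4$ is unbounded above.
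So there are arbitrarily large times $\tau\ge1$ at which it equals its maximum
over $[0,\tau]$. For these,
\[
|A\cap[s,\tau]|\ge\frac{\tau-s}4\qquad\text{for all }s\in[0,\tau].
\]
Let $t_0=\tau+1$, and let $J(t)=\int_0^{t_0}k(t-s)\,ds$ for $t\ge t_0$. The
function $s\mapsto k(t-s)$ is increasing, so its superlevel sets in $[0,\tau]$
are intervals ending at $\tau$. Therefore
\begin{equation}\label{pos}
c_R\int_{A\cap[0,\tau]}k(t-s)\,ds\ge\frac{c_R}4\int_0^\tau k(t-s)\,ds
\ge c_1J(t),\qquad t\ge t_0 .
\end{equation}
The last inequality uses $\int_a^{a+1}k\le C\int_{a+1}^{a+2}k$ for $a\ge0$. The
constant $c_1>0$ depends on neither $\tau$ nor $\epsilon$.

Let $\xi=c_1/(5C_2)$. By \eqref{nsmall} we can fix $\epsilon\in(0,\epsilon_0]$
and $t_1$ such that $n\le\xi$ on $[t_1,\infty)$. For $t_0\ge t_1$, monotonicity
of $k$ gives $k(t)\le J(t)/t_0$ and $\int_0^{t_1}k(t-s)\,ds\le t_1J(t)/t_0$. As
$n$ is bounded, we can now fix $\tau$ as above and so large that
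\begin{equation}\label{old}
k(t)+\int_0^{t_0}k(t-s)n(s)\,ds\le2\xi J(t),\qquad t\ge t_0 .
\end{equation}

\noindent\emph{Step 4: conclusion.}
We claim that $I<5\xi J$ on $[t_0,\infty)$. Both functions are continuous, and
the inequality holds at $t_0$ by \eqref{old}. Suppose that it holds on
$[t_0,t)$. On that interval, \eqref{i2} and \eqref{pos} give $w\ge0$ in
$H\cap B_R$, and then \eqref{i3} gives $n\le5\xi\gamma_RJ$. By \eqref{conv} and
Fubini's theorem, $\int_{t_0}^tk(t-s)J(s)\,ds\le C_1J(t)$. Hence
\[
I(t)\le2\xi J(t)+5\xi\gamma_RC_1J(t)\le\tfrac92\,\xi J(t),
\]
and the claim follows.

In particular $w(z_0,t)\ge0$ for all $t\ge t_0$. But along a sequence on which
$u\to U_{z_0}$ we have $w(z_0,t)\to U(2\epsilon)-U(0)<0$. This contradiction
shows that $Z$ is a single point. \qed

\section{The sharp threshold}\label{thr}

\begin{proof}[Proof of Theorem \ref{t3}]
We first show that if $\kappa\ge0$ and $u_\kappa\to0$, then $u_{\kappa'}$ is
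global for $\kappa'>\kappa$ close to $\kappa$. In the setting of Theorem
\ref{t1} this follows from \eqref{small} and continuous dependence.

In the setting of Theorem \ref{t2} we have $(\varphi_0+\psi)^p\le C\Theta$. So
by \eqref{psi}, $\varepsilon(\varphi_0+\psi)$ is a stationary supersolution for
small $\varepsilon>0$. Since $u_\kappa\to0$ uniformly, \eqref{decay} gives a
time $t_0$ with $u_\kappa(t_0)\le\varepsilon\varphi_0/2$. For $\kappa'$ close
to $\kappa$ the solutions $u_{\kappa'}$ are uniformly bounded on $[0,t_0]$, so
\[
u_{\kappa'}(t_0)-u_\kappa(t_0)\le C(\kappa'-\kappa)e^{t_0\Delta}u_0
\le C'(\kappa'-\kappa)\varphi_0 .
\]
Thus $u_{\kappa'}(t_0)\le\varepsilon\varphi_0$ if $\kappa'-\kappa$ is small,
and $u_{\kappa'}$ is global.

Let $\kappa^*$ be the supremum of the $\kappa$ for which $u_\kappa$ is global.
It is positive by the above with $\kappa=0$, and finite by Lemma \ref{jensen}.
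For $\kappa<\kappa^*$ the solution is global by comparison, and Lemma
\ref{univ} gives $u_\kappa\le C(1+t^{-1/(p-1)})$. This bound passes to
$u_{\kappa^*}$ on its interval of existence, so $u_{\kappa^*}$ is global. By the
first part of the proof it does not tend to zero. Hence it converges to a
ground state.

Finally, for $\kappa<\kappa^*$ the function $(\kappa/\kappa^*)u_{\kappa^*}$ is a
supersolution with datum $\kappa u_0$. So
$\limsup_{t\to\infty}\|u_\kappa(t)\|_\infty<U(0)$, and $u_\kappa\to0$.
\end{proof}

\section{On the optimality of the assumptions}\label{opt}

We show first that Theorem \ref{t1} fails for $\Lambda_r<\lambda<\Lambda$.
Write $\lambda=\gamma(2\rho-\gamma)$ with $2\rho/r<\gamma<\rho$. Let $\varphi$ be
the average of $e^{-\gamma\mathfrak b}$ over the Busemann functions
$\mathfrak b$ that vanish at $o$. Then
\[
-\Delta\varphi=\lambda\varphi,\qquad|\nabla\varphi|\le\gamma\varphi,\qquad
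\varphi\asymp e^{-\gamma|x|},
\]
so $\varphi\in Y\setminus L^2$. Since $\gamma^2<\lambda$, we can choose
$s\in(1,p)$ with $s\gamma^2<\lambda$, and
\[
(-\Delta-\lambda)\varphi^s\ge(s-1)(\lambda-s\gamma^2)\varphi^s .
\]
For small $\varepsilon>0$ the function $\varepsilon(\varphi+\varphi^s)$ is thus a
stationary supersolution, while $\varepsilon\varphi$ is a subsolution. The
solution with datum $\varepsilon\varphi$ is global and stays above
$\varepsilon\varphi\notin L^2$. It converges neither to zero nor to a ground
state. The theorem also fails for $\lambda=0$ and $r=\infty$, because of the
slowly decaying radial steady states of \cite{BGGV}.

The exponent $p=p_S$ cannot be included in Theorem \ref{t3}. Let $N\ge3$,
$p=p_S$, $\lambda<\Lambda_r$ and $\lambda\le N(N-2)/4$. By \cite{MS}, equation
\eqref{ell} has no positive solution in $H^1$. The proof of Lemma \ref{limits}
uses only the boundedness of $u$ to obtain $V\in H^1$, so now $V=0$. Hence every
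bounded global solution tends to zero uniformly, and then exponentially in $Y$.
By \eqref{small} and Lemma \ref{jensen}, the $\kappa$ for which this happens to
$u_\kappa$ form an interval $[0,\kappa^*)$ with $0<\kappa^*<\infty$. The
threshold solution $u_{\kappa^*}$ is therefore unbounded.

\end{document}
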